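# The L² Oka–Weil theorem without boundary regularity, and a Havin–Hedberg criterion on Stein manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurent-Thiébaut and Shaw proved L² versions of the Oka–Weil and Mergelyan theorems for Lipschitz domains. We remove all boundary regularity from the first: global holomorphic functions are dense in the Bergman space of the interior of every $\mathcal O(X)$-convex compact set in a Stein manifold $X$. For the second we give a necessary and sufficient condition. L² holomorphic approximation on a Stein compactum is equivalent to a stability property of the real Sobolev space $W^{1,2}$.

## 1. Results

Throughout, $X$ is a connected Stein manifold of dimension $n\ge1$ with a Kähler metric, and $A^2(D)=\mathcal O(D)\cap L^2(D)$. A *Stein compactum* is a compact set $K$ with a basis of Stein neighborhoods. We write $\mathcal O(K)$ for the functions holomorphic near $K$, and put
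$$W(K)=\{f\in W^{1,2}(X): f=0\text{ a.e. off }K\},\qquad W_0(D)=\overline{C_c^\infty(D)}\subset W^{1,2}(X).$$

### Previous results

In the plane, Farrell and Markushevich proved that polynomials are dense in $A^2(D)$ for every Carathéodory domain $D$; see [CF, Ch. 4]. Biard, Fornæss and Wu [BFW] added subharmonic weights. Havin, Bagby and Hedberg characterized L² rational approximation on a compact set $K\subset\mathbb C$ by the condition $W(K)=W_0(\operatorname{int}K)$; see [AH, Ch. 11] and the recent account [C, §1.4].

For $n\ge2$, the general results known to me assume boundary regularity. Suppose $\overline D$ is a Stein compactum. Following work of Gubkin, Fornæss, Forstnerič and Wold proved that $\mathcal O(\overline D)$ is dense in $A^2(D)$ if $\partial D$ is $C^1$ [FFW, Thm. 26]. Laurent-Thiébaut and Shaw proved this for Lipschitz boundaries [LS, §2.2]. In $\mathbb C^n$, Boas's stability lemma [Bo] treats boundaries that are locally graphs.

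For pseudoconvex Lipschitz domains $D\Subset X$, [LS] also proves the following.

* **L² Oka–Weil theorem** [LS, Thm. 0.5]. If $\overline D$ has an $\mathcal O(X)$-convex neighborhood basis, then $\mathcal O(X)$ is dense in $A^2(D)$.
* **Cohomological criterion** [LS, Thm. 0.4]. $\mathcal O(X)$ is dense in $A^2(D)$ if and only if $H^{n,n}_{\overline D,L^2}(X)\to H^{n,n}_c(X)$ is injective. The first group is the Dolbeault cohomology of L² forms supported in $\overline D$.

### New results

**Theorem A.** *Let $K\subset X$ be any $\mathcal O(X)$-convex compact set, and let $D$ be any union of components of $\operatorname{int}K$. Then $\mathcal O(X)$ is dense in $A^2(D)$. Moreover:*

1. *For every plurisubharmonic (psh) function $\psi$ on $X$, the space $\mathcal O(X)\cap L^2(D,e^{-\psi})$ is dense in $\mathcal O(D)\cap L^2(D,e^{-\psi})$.*
2. *In every bidegree, the smooth $\bar\partial$-closed forms on $X$ are dense in the $\bar\partial$-closed L² forms on $D$.*

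In particular, polynomials are dense in the Bergman space of the interior of every polynomially convex compact set in $\mathbb C^n$. The boundary may be fractal or have positive volume. Theorem A contains [LS, Thm. 0.5] and extends the Farrell–Markushevich theorem to all dimensions.

Below, *fine* refers to the plurifine topology, the coarsest one making all local psh functions continuous. The fine interior of $K$ is denoted $K^f$. A set $D$ is *thin* at $x\notin D$ if some fine neighborhood of $x$ misses $D$. "Quasi-every" (q.e.) means outside a pluripolar set.

**Theorem B.** *Let $K\subset X$ be a Stein compactum and $D\subset K$ a Stein open set. The following are equivalent.*

* **(a)** *For every $h\in A^2(D)$, the function $1_Dh$ lies in the $L^2(K)$-closure of $\mathcal O(K)$.*
* **(b)** *For every $f\in W(K)$, we have $1_Df\in W_0(D)$.*
* **(c)** *$D$ is thin at quasi-every point of $K^f\setminus D$.*
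* **(d)** *Let $\alpha$ be a $(p,q)$-form on $D$ with values in a Hermitian holomorphic vector bundle over $X$, with $\alpha,\bar\partial\alpha\in L^2(D)$. Then there are forms $\alpha_m$, smooth near $K$, with $\alpha_m\to1_D\alpha$ and $\bar\partial\alpha_m\to1_D\bar\partial\alpha$ in $L^2(K)$. If $\bar\partial\alpha=0$, the $\alpha_m$ can be chosen $\bar\partial$-closed.*

**Corollary C.** *Let $D\Subset X$ be Stein. Suppose $\overline D$ is a Stein compactum and $\partial D$ has measure zero.*

1. *$\mathcal O(\overline D)$ is dense in $A^2(D)$ if and only if $W(\overline D)=W_0(D)$.*
2. *$\mathcal O(X)$ is dense in $A^2(D)$ if and only if $W(\overline D)=W_0(D)$ and $H^{n,n}_{\overline D,L^2}(X)\to H^{n,n}_c(X)$ is injective.*

For such domains, $W(\overline D)=W_0(D)$ is thus the exact replacement for the Lipschitz hypothesis in [LS].

The proofs in [FFW, LS] push a function across the boundary by local translations, which is impossible here. Our substitute is Theorem 3: limits of relative extremal functions, extended by zero, are finely continuous outside a pluripolar set. Its proof uses auxiliary polynomials, in the tradition of Siegel's lemma and of Josefson's theorem on pluripolar sets. The use of cutoffs built from negative psh functions goes back to the Donnelly–Fefferman estimate; see [BFW] for its use in planar approximation.

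## 2. Standard tools

Fix a connected strictly pseudoconvex domain $X_0\Subset X$ containing $K$. A *chart* is an open set $b$ together with $\zeta\in\mathcal O(X)^n$ which is biholomorphic near $\overline b$ and maps $b$ onto a ball centered at $0$. Every point is the center of arbitrarily small charts.

**(F1)** [BT1] Suppose psh functions $u_j$ converge in $L^1_{\rm loc}$ to a psh function $u$. Then $\limsup u_j\le u$, with equality q.e. Also $\limsup\max_Lu_j\le\max_Lu$ for compact $L$ (Hartogs' lemma).

**(F2)** [BT2] The sets $\{x\in b:\theta(x)>0\}$, with $b$ a chart and $\theta$ bounded and psh near $\overline b$, form a base of the fine topology. Every union of finely open sets equals a countable subunion up to a pluripolar set. Every point is a Lebesgue point of a bounded psh function, so a finely open set has density one at each of its points.

**(F3)** (Quasicontinuity [BT1, Be].) Let $P\subset K$ be pluripolar, let $\theta_i$ be countably many bounded psh functions on charts $b_i\Subset X_0$, and let $\eta>0$. There are an open set $O\supset P$ and a psh function $\tau:X_0\to[-1,0]$ such that $\tau=-1$ on $O$, $\int_K|\tau|<\eta$, and each $\theta_i$ is continuous on $(K\cap b_i)\setminus O$. One takes $O$ of small capacity and $\tau$ its relative extremal function.

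**(F4)** On a Stein manifold, every psh function is a decreasing limit of smooth psh functions [FN]. Every continuous psh function is a locally uniform limit of finite maxima $\max_l m^{-1}\log|g_l|$, with $g_l$ holomorphic and $m\in\mathbb N$ (Bremermann; see [S]).

**(F5)** (Hörmander–Demailly [D, Ch. VIII].) Let $V$ be a Stein Kähler manifold, $E$ a Nakano positive bundle, and $\mathcal A=[i\Theta(E),\Lambda]$. For a closed $E$-valued $(n,q)$-form $g$ with $q\ge1$, there is a solution of $\bar\partial u=g$ with $\int|u|^2\le\int\langle\mathcal A^{-1}g,g\rangle$, provided the right side is finite. A weight $e^{-\psi}$ with $\psi$ psh may be inserted in both integrals.

**(F6)** (Ohsawa [O].) Let $D$ be Stein, $s\in\mathcal O(D)^m$ with $0$ a regular value, and $\gamma$ an L² holomorphic form of top degree on $\{s=0\}$. There is a holomorphic $n$-form $G$ on $D$, equal to $\gamma\wedge ds_1\wedge\dots\wedge ds_m$ along $\{s=0\}$, with
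$$\int_D(1+|s|^2)^{-m-1}|G|^2\le C\|\gamma\|^2.$$
The constant depends only on the dimensions.

## 3. Limits of extremal functions

Choose a chart in $X_0$, scaled so that it contains the closed balls $B_t=\{|\zeta|\le t\}$ for $t\le3$. Call $\Omega$ *admissible* if $B_3\subset\Omega=\{\varrho<0\}$, where $\varrho$ is a smooth strictly psh exhaustion of an open subset of $X_0$. Such an $\Omega$ is Stein. On $\Omega$ define
$$\omega_\Omega=\sup\{u\in{\rm PSH}(\Omega):u\le0,\ u|_{B_1}\le-1\},$$
and **extend it by zero** to $X_0$. It takes values in $[-1,0]$.

The three circles theorem gives $\omega_\Omega\le\log(|\zeta|/3)/\log3$ on $B_3\setminus B_1$. Hence its upper regularization is a competitor, so $\omega_\Omega$ is psh on $\Omega$. Also $\omega_\Omega<-1/4$ on $B_2$.

The function $\omega_\Omega$ is continuous on $X_0$. Indeed, $A\varrho$ is a competitor for large $A$, so $\omega_\Omega\to0$ at $\partial\Omega$. Take smooth psh $u_m\downarrow\omega_\Omega$. For large $m$, the function equal to $\max(u_m-2\varepsilon,A\varrho)$ on $\{A\varrho\le-\varepsilon\}$ and to $A\varrho$ elsewhere is a continuous competitor within $2\varepsilon$ of $\omega_\Omega$.

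The next lemma expresses $\omega_\Omega$ through psh functions defined on all of $X_0$, with bounds independent of $\Omega$.

**Lemma 1.** *There is a constant $C_0>0$, depending only on $X_0$ and the chart, with the following property. For $0<c\le1/2$ and $M\ge1$ there is $k\in\mathbb N$ such that, for every admissible $\Omega$, there are psh functions $\theta_0,\dots,\theta_k:X_0\to[-M-1,C_0]$ satisfying:*

* *the function $\Theta=\max_i\theta_i$ has $\max_{B_1}\Theta\ge-C_0$;*
* *for almost every $x$ with $\omega_\Omega(x)\le-c$ and $\Theta(x)\ge-M$, there are $i<l$ with*
$$\omega_\Omega(x)=\frac{k\,(\theta_i(x)-\theta_l(x))}{l-i}.\tag{1}$$

*Proof.* Choose $C_0$ so that every polynomial $P$ of degree at most $d$, where $d\ge1$, whose largest coefficient has modulus one satisfies
$$\sup_{X_0}|P(\zeta)|\le e^{C_0d},\qquad\max_{B_1}|P(\zeta)|\ge e^{-C_0d}.$$
This is possible by the boundedness of $\zeta$ on $X_0$ and Cauchy's inequalities. Choose an integer $N$ with $C_0-Nc/3<-M-1$, and put $k=N^n$. Write $\omega=\omega_\Omega$ and $L=\{\omega\le-c/2\}$. This is a compact subset of $\Omega$ containing $B_2$.

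*Step 1.* Along some sequence $d\to\infty$ there are $f_d\in\mathcal O(\Omega)$ with
$$|f_d|\le1\text{ on }L,\qquad d^{-1}\log|f_d|\to\omega/k\text{ a.e. on }L.$$
To see this, use (F4) to approximate $\omega/k$ on $L$ by $\max_l m^{-1}\log|g_l|$, with error less than $\varepsilon<c/(2k)$. After multiplying the $g_l$ by generic constants close to one, the maximum is attained by only one index at almost every point of $L$. As $s\to\infty$, the functions $(ms)^{-1}\log|\sum_lg_l^s|$ converge a.e. on $L$ to this maximum, and they are eventually negative on $L$. Let $\varepsilon\to0$, take a diagonal sequence converging in measure, and pass to a subsequence.

*Step 2.* Since $(k+1)\binom{d+n}{n}>\binom{Nd+n}{n}$, there are polynomials $P_0,\dots,P_k$ of degree at most $d$, not all zero, such that
$$R_d=\sum_{i=0}^kP_i(\zeta)f_d^{\,i}$$
vanishes to order at least $Nd$ at the center of the chart. Normalize the largest of all their coefficients to have modulus one.

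Put $S_d=(k+1)e^{C_0d}$. Then $|R_d|\le S_d$ on $L\supset B_2$, and the Schwarz lemma gives $|R_d|\le2^{-Nd}S_d$ on $B_1$. Thus
$$u=\frac{\log(|R_d|/S_d)}{Nd\log2}$$
satisfies $u\le0$ on $L$ and $u\le-1$ on $B_1$.

The function equal to $\max\{\omega,(1-c/2)u-c/2\}$ on $\{\omega<-c/2\}$ and to $\omega$ elsewhere in $\Omega$ is psh and competes in the definition of $\omega$. It therefore equals $\omega$, so $u\le-c/2$ on $\{\omega\le-c\}$. Since $\frac12\log2>\frac13$,
$$\limsup_d d^{-1}\log|R_d|\le C_0-Nc/3<-M-1\quad\text{on }\{\omega\le-c\}.\tag{2}$$

*Step 3.* Pass to a subsequence along which each $d^{-1}\log|P_i(\zeta)|$ either converges in $L^1_{\rm loc}(X_0)$ and a.e. to a psh function $\theta_i'\le C_0$, or tends locally uniformly to $\theta_i'\equiv-\infty$. Hartogs' lemma gives $\max_{B_1}\max_i\theta'_i\ge-C_0$.

Consider a point where all these limits hold, $\omega\le-c$, and $\max_i\theta_i'\ge-M$. There
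$$\max_i(\theta_i'+i\omega/k)\ge-M-1.$$
If this maximum were attained only once, one term of $R_d$ would dominate exponentially, contradicting (2). So it is attained at two indices $i<l$. This gives (1) for $\theta_i',\theta_l'$, and both values are at least $-M-1$ because $\omega\le0$. Take $\theta_i=\max(\theta_i',-M-1)$. ∎

We also need a form of Hall's classical radial estimate. Let $\sigma$ be normalized measure on the unit sphere of $\mathbb C^n$.

**Lemma 2.** *There is $C_1\ge1$ such that every psh $u\le0$ on $B(x,2r)\subset\mathbb C^n$ satisfies*
$$\int\sup_{0\le t\le r}|u(x+te)|\,d\sigma(e)\le C_1|u(x)|.$$

*Proof.* By restricting to complex lines and scaling, assume $n=1$, $x=0$, $r=1$. Write $-u=H+\int G(\cdot,y)\,d\nu(y)$, where $H\ge0$ is harmonic and $G\ge0$ is the Green function of the disc of radius 2. It suffices to prove the estimate for $H$ and for each $G(\cdot,y)$.

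Harnack's inequality handles $H$, and handles $G(\cdot,y)$ when $|y|\ge3/2$. For $0<|y|<3/2$,
$$G(te^{i\phi},y)\le\log\frac4{|y|\,|\sin(\phi-\arg y)|}.$$
The mean of the right side over $\phi$ is at most $C\log(2/|y|)=C\,G(0,y)$. ∎

**Theorem 3.** *Let $\Omega_j$ be admissible, and suppose $\omega_j=\omega_{\Omega_j}$ converges pointwise on $X_0$ to $\omega$. Then there is a pluripolar set $P$ such that $\omega|_{X_0\setminus P}$ is finely continuous.*

*Proof.* Fix $c$ and $M$, and let $\theta_0^j,\dots,\theta_k^j$ be given by Lemma 1. After passing to a subsequence, $\theta_i^j\to\theta_i$ in $L^1_{\rm loc}$, with $\theta_i$ bounded and psh. The function $\Theta_{c,M}=\max_i\theta_i$ satisfies
$$\Theta_{c,M}\le C_0,\qquad\max_{B_1}\Theta_{c,M}\ge-C_0.\tag{3}$$

Apply (F1) to $\sum_i\theta_i^j$ and to each summand. We obtain a pluripolar set $P_{c,M}$ such that every $x\notin P_{c,M}$ has a subsequence along which $\theta_i^j(x)\to\theta_i(x)$ for all $i$ simultaneously.

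Put $\eta=c/(4k(k+1)^2)$ and $\delta=\eta/(10(k+1)C_1)$. Working in any chart in $X_0$, call $x\notin P_{c,M}$ *$r$-good* if
$$\Theta_{c,M}(x)>-M+1,\qquad\max_{\overline B(x,2r)}\theta_i<\theta_i(x)+\delta\quad\text{for all }i.\tag{4}$$

*Claim. If $x$ is $r$-good, then $|\omega-\omega(x)|\le2c$ on at least nine tenths of the volume of $B(x,r)$.*

By Hartogs' lemma, the inequalities (4) hold for the $\theta_i^j$ when $j$ is large in the subsequence attached to $x$. Apply Lemma 2 to $\theta_i^j-\theta_i^j(x)-\delta$. Outside a set of directions $e$ of measure at most $1/10$, we get
$$|\theta_i^j-\theta_i^j(x)|\le\eta\quad\text{on the segment }[x,x+re],\text{ for all }i.$$
In particular $\max_i\theta_i^j>-M$ on these segments.

By (1), on almost every such segment, $\omega_j$ takes its values almost everywhere in the union of $[-c,0]$ and at most $(k+1)^2$ closed intervals of length $4k\eta$. This union is closed and has measure at most $2c$. Since $\omega_j$ is continuous on $X_0$, the image of the segment is an interval contained in that union. Hence $|\omega_j-\omega_j(x)|\le2c$ on the segment. The claim follows by Fatou's lemma.

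Now let $x_0\notin P_{c,M}$ satisfy $\Theta_{c,M}(x_0)>-M+1$. Choose $r$ with $\max_{\overline B(x_0,3r)}\theta_i<\theta_i(x_0)+\delta/2$ for all $i$. For $r'<r$, the conditions
$$|x-x_0|<r',\qquad\Theta_{c,M}(x)>-M+1,\qquad\theta_i(x)>\theta_i(x_0)-\delta/2\ \text{ for all }i$$
define a fine neighborhood of $x_0$. All its points outside $P_{c,M}$ are $r$-good. If $r'$ is small, $B(x,r)$ and $B(x_0,r)$ share more than half their volume. The claim then gives $|\omega(x)-\omega(x_0)|\le4c$ at these points.

Finally, (3) bounds the functions $\Theta_{c,M}$ in $L^1_{\rm loc}(X_0)$. So $\sum_m2^{-m}(\Theta_{c,2^m}-C_0)$ is psh and not identically $-\infty$. It equals $-\infty$ on
$$P_c=\bigcap_m\{\Theta_{c,2^m}\le-2^m+1\},$$
which is therefore pluripolar. Let $P$ be the union of all $P_c$ and $P_{c,2^m}$, for $c=1/2,1/3,\dots$ and $m\ge1$. ∎

We apply this once from inside and once from outside. The first application is a Kellogg property for arbitrary pseudoconvex open sets.

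**Corollary 4.** *For every Stein open set $D\Subset X_0$ there is $v:X_0\to[-1,0]$, psh and negative on $D$ and zero off $D$, such that quasi-every point of $X_0$ is a Lebesgue point of $v$.*

*Proof.* Choose a chart in each component $D_\nu$, and exhaust $D_\nu$ by admissible sets. Their extremal functions decrease to a function $v_\nu$ which is psh on $D_\nu$ and zero elsewhere. By the maximum principle, $v_\nu<0$ on $D_\nu$. By Theorem 3 and (F2), quasi-every point is a Lebesgue point of $v_\nu$. Take $v=\sum_{\nu\ge1}2^{-\nu}v_\nu$. ∎

**Corollary 5.** *Let $K\supset B_3$ be a Stein compactum, and let $U_j$ be a decreasing basis of admissible neighborhoods. The increasing limit $\omega_K=\lim\omega_{U_j}$ is lower semicontinuous and vanishes off $K$. Quasi-every point of $\{\omega_K<0\}$ belongs to $K^f$.*

*Proof.* The first assertions are immediate. Let $P$ be as in Theorem 3. If $x\notin P$ and $\omega_K(x)<0$, then $x$ has a finely open neighborhood $N$ with $N\setminus P\subset K$. The set $N\setminus K$ is finely open and has measure zero, so it is empty. ∎

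## 4. Proof that (c) implies (d), and that (d) implies (a) and (b)

Condition (c) passes to each component of $D$. A form as in (d) is the sum, in the graph norm, of its restrictions to the components. So in proving (d) we may assume that $D$ is connected.

**Lemma 6.** *Assume (c), with $D$ connected, and let $\varepsilon>0$. There are a Stein open set $V$ with $K\subset V\subset X_0$, a function $\chi\in C_c^\infty(D)$ with $0\le\chi\le1$, and a smooth psh function $\varphi:V\to[0,4]$ such that*
$$i\partial\chi\wedge\bar\partial\chi\le\varepsilon\,i\partial\bar\partial\varphi,\qquad\operatorname{vol}\{x\in D:\chi(x)\ne1\}<\varepsilon.$$

*Proof.* Take $B_3\subset D$, and let $\omega_j=\omega_{U_j}\uparrow\omega_K$ be as in Corollary 5. Choose a compact set $S\subset D$ with $\operatorname{vol}(D\setminus S)<\varepsilon/2$. The upper regularization of $\omega_K$ is psh on $D$, and negative there by the maximum principle. So $\omega_K\le-c_1$ on $S$ for some $c_1\in(0,1)$.

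Choose $c>0$ and a smooth $\lambda:\mathbb R\to[0,1]$ with
$$\lambda=1\text{ on }(-\infty,-c_1],\qquad\lambda=0\text{ on }[-2c,\infty),\qquad\int\lambda'(t)^2|t|\,dt\le\varepsilon.$$
A slowly varying function of $\log|t|$ will do, if $c$ is small. Define $\kappa$ by $\kappa''=(\lambda')^2$ and $\kappa=0$ on $(-\infty,-c_1]$. Then $\kappa$ is convex and nondecreasing, and $0\le\kappa\le\varepsilon$ on $(-\infty,0]$.

The set $Z=\{\omega_K\le-c\}$ is a compact subset of $K$. By Corollary 5 and (c), $D$ is thin at quasi-every point of $Z\setminus D$. By (F2),
$$Z\setminus D\subset P\cup\bigcup_{i\ge1}N_i,$$
where $P\subset K$ is pluripolar and the basic fine sets $N_i=\{x\in b_i:\theta_i(x)>0\}$ miss $D$.

Take $O$ and $\tau$ from (F3), with $\int_K|\tau|<c\varepsilon/2$. Each $N_i$ meets $K\setminus O$ in a relatively open set. Hence
$$(Z\cap D)\setminus O=(Z\setminus O)\setminus\bigcup_iN_i$$
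is compact. Choose an open set $G\Subset D$ containing this set and $S$.

The compact sets $(\partial G\setminus O)\cap\{\omega_j\le-c\}$ decrease to the empty set. So for some $j$, the set $T=\partial G\cap\{\omega_j\le-c\}$ is a compact subset of $O$.

By (F4) and Dini's argument, there are smooth psh functions $\rho_1,\rho_2$ near $K$ with
$$\omega_j-c<\rho_1<\omega_j\ \text{ on }K,\qquad\tau-c\le\rho_2<0\ \text{ on }K,\qquad\rho_2<-c_1\ \text{ on }T.$$
Let $V$ be a Stein neighborhood of $K$ on which both are negative. Put
$$\chi=1_G\,\lambda(\rho_1)\,(1-\lambda(\rho_2)),\qquad\varphi=\frac2\varepsilon\big(\kappa(\rho_1)+\kappa(\rho_2)\big).$$

The factor $1-\lambda(\rho_2)$ vanishes near $T$, and $\lambda(\rho_1)$ vanishes near $\partial G\setminus T$. Thus $\chi\in C_c^\infty(D)$. Also $\chi=1$ on $S\cap\{\tau\ge-c\}$, which gives the volume bound. Finally,
$$i\partial\chi\wedge\bar\partial\chi\le2\sum_{m=1}^2\lambda'(\rho_m)^2\,i\partial\rho_m\wedge\bar\partial\rho_m\le\varepsilon\,i\partial\bar\partial\varphi.\qquad∎$$

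**(c) ⇒ (d).** After changing the bundle $E$, regard $\alpha$ as an $(n,q)$-form. Multiply the metric of $E$ by a fixed smooth weight so that, on $X_0$, its curvature dominates the Kähler form in the sense of Nakano. This changes norms by bounded factors.

Take $V,\chi,\varphi$ from Lemma 6. With the additional weight $e^{-\varphi}$, the operator in (F5) satisfies $\mathcal A\ge{\rm Id}+[i\partial\bar\partial\varphi,\Lambda]$. The pointwise inequality
$$|\langle\bar\partial\chi\wedge\beta,\xi\rangle|^2\le|\beta|^2\,\langle[i\partial\chi\wedge\bar\partial\chi,\Lambda]\xi,\xi\rangle$$
then gives $|\mathcal A^{-1/2}(\bar\partial\chi\wedge\beta)|^2\le\varepsilon|\beta|^2$. Hence every closed form $g=\bar\partial\chi\wedge\beta+g'$ on $V$ has a primitive $u$ with
$$\|u\|_{L^2(V)}\le e^2\big(\sqrt\varepsilon\,\|\beta\|_{L^2(D)}+\|g'\|_{L^2(V)}\big).\tag{5}$$
We take $u=0$ when $g=0$.

Use (5) first to solve $\bar\partial u_1=\bar\partial\chi\wedge\bar\partial\alpha$, and then to solve $\bar\partial u=\bar\partial\chi\wedge\alpha+u_1$. Both right sides are closed. The form $\alpha'=\chi\alpha-u$ satisfies $\bar\partial\alpha'=\chi\bar\partial\alpha-u_1$ on $V$, and $\|u\|+\|u_1\|=O(\sqrt\varepsilon)$. So as $\varepsilon\to0$,
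$$\alpha'\to1_D\alpha,\qquad\bar\partial\alpha'\to1_D\bar\partial\alpha\quad\text{in }L^2(K).$$
Regularization inside $V$ makes these approximants smooth near $K$.

Suppose now that $\bar\partial\alpha=0$, so that $\bar\partial\alpha'=0$. For $q=0$, the form $\alpha'$ is holomorphic. For $q\ge1$, take an L² primitive of $\alpha'$ on $V$, multiply it by a cutoff equal to one near $K$, regularize, and apply $\bar\partial$. This gives smooth closed approximants defined on all of $X$. ∎

**(d) ⇒ (a)** is immediate.

**(d) ⇒ (b).** Let $f\in W(K)$, and let $\alpha$ be an $(n,n-1)$-form with $\alpha,\bar\partial\alpha\in L^2(D)$. Apply Stokes' theorem to $f\alpha_m$ and let $m\to\infty$. This gives
$$\int_D(f\,\bar\partial\alpha+\bar\partial f\wedge\alpha)=0.$$
These pairs $(\bar\partial\alpha,\alpha)$ form exactly the L² annihilator of $\{(\phi,\bar\partial\phi):\phi\in C_c^\infty(D)\}$. By Hahn–Banach, there are $\phi_m\in C_c^\infty(D)$ with $\phi_m\to f$ and $\bar\partial\phi_m\to\bar\partial f$ in $L^2(D)$. Since $\|d\phi\|^2=2\|\bar\partial\phi\|^2$ for test functions, $(\phi_m)$ is Cauchy in $W^{1,2}(X)$. Its limit is $1_Df$. ∎

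## 5. Passing to slices

In a chart $b$, write $\zeta=(z,w)\in\mathbb C\times\mathbb C^{n-1}$ and $D_w=\{z:(z,w)\in D\cap b\}$. Consider the condition:

**(s)** *For every chart $b$ and every $f\in W(K)$ with compact support in $b$, we have $1_{D_w}f(\cdot,w)\in W_0(D_w)$ for almost every $w$.*

Condition (b) implies (s): multiply test functions approximating $1_Df$ by a cutoff in $b$, and use Fubini's theorem along a subsequence. We now prove that (a) also implies (s).

Let $\pi=(\zeta_2,\dots,\zeta_n):X\to\mathbb C^{n-1}$ and $d\pi=d\zeta_2\wedge\dots\wedge d\zeta_n$. By Sard's theorem, almost every $w$ is a regular value. Then $Y_w=\pi^{-1}(w)$ is a Riemann surface without compact components, and $R_w=D\cap Y_w\Subset Y_w$.

Let $H$ be the space of L² holomorphic $n$-forms on $D$, and $H_w$ the space of L² holomorphic 1-forms on $R_w$. For $G\in H$, write $G=G_w\wedge d\pi$ along $R_w$. With suitable normalizations, $\|G\|^2=\int\|G_w\|^2\,dw$.

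**Lemma 7.** *Assume (a), and let $f$ be as in (s). For almost every $w$, the functional $\ell_w(\gamma)=\int_{R_w}\gamma\wedge\bar\partial f$ vanishes on $H_w$.*

*Proof.* If $G$ is a holomorphic $n$-form near $K$ and $a\in C^\infty(\mathbb C^{n-1})$, Stokes' theorem gives
$$\int a(\pi)\,G\wedge\bar\partial f\wedge\overline{d\pi}=0.$$
By Cartan's theorems, each $G\in H$ is a finite combination of global holomorphic $n$-forms with coefficients in $A^2(D)$. So by (a), the identity holds for $1_DG$. Therefore $\ell_w(G_w)=0$ for almost every $w$. This proves the lemma if $n=1$, so assume $n\ge2$.

Let $H^0\subset H$ be a countable dense subset. For almost every $w$, all $G\in H^0$ satisfy $G_w\in H_w$ and $\ell_w(G_w)=0$. For $\xi\in H_w^*$ put
$$|\xi|_w=\sup\{|\xi(G_w)|/\|G_w\|:G\in H^0,\ G_w\ne0\},$$
with $\sup\emptyset=0$. This seminorm is dominated by $\|\xi\|$, and $|\ell_w|_w=0$.

Consider the countably many functionals $\xi(\gamma)=\sum_ic_i(\gamma/dz)(z_i)$, where the sum is finite and $c_i,z_i\in\mathbb Q+i\mathbb Q$. Each is defined on the open set of those $w$ for which all $z_i\in D_w$. Since $\ell_w$ annihilates every form vanishing on $D_w$, it lies in the norm closure of these functionals. It thus suffices to prove, for each of them and almost every $w$, that
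$$\|\xi\|_{H_w^*}\le C|\xi|_w,\tag{6}$$
with $C$ depending only on $n$.

Fix $\xi$. The function $w\mapsto|\xi|_w^2$ is measurable, and it is locally bounded by the mean value inequality. By density of $H^0$, every $G\in H$ satisfies $|\xi(G_w)|\le|\xi|_w\|G_w\|$ for almost every $w$.

Let $w_0$ be a regular value and a Lebesgue point of $|\xi|_w^2$, and let $\gamma\in H_{w_0}$. Write $\operatorname{Av}_t$ for the average over $|w-w_0|<t$. Apply (F6) with $s=(\pi-w_0)/t$, and multiply the extension by $t^{n-1}$. Since $s$ is bounded on $D$, this gives $G\in H$ with
$$G_{w_0}=\gamma,\qquad\operatorname{Av}_t\|G_w\|^2\le C^2\|\gamma\|^2.$$
The function $w\mapsto\xi(G_w)$ is holomorphic near $w_0$. So for small $t$,
$$|\xi(\gamma)|^2\le\big(\operatorname{Av}_t|\xi(G_w)|\big)^2\le C^2\|\gamma\|^2\operatorname{Av}_t|\xi|_w^2.$$
Letting $t\to0$ proves (6). ∎

**(a) ⇒ (s).** Apply Lemma 7 to $\phi f$ for a countable dense family of $\phi\in C^\infty(X)$. For almost every $w$ we obtain $f|_{Y_w}\in W^{1,2}$ and
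$$\int_{R_w}\gamma\wedge\bar\partial(\phi f)=0\qquad\text{for all }\gamma\in H_w,\ \phi\in C^\infty(X).\tag{7}$$

Take $\phi=1$. By Weyl's lemma and Hahn–Banach, $\bar\partial f|_{R_w}$ lies in the L²-closure of $\bar\partial C_c^\infty(R_w)$. The Poincaré inequality on $R_w$ then gives $f'\in W_0(R_w)$ with $\bar\partial f'=\bar\partial f$ on $R_w$. So $h=f-f'$ is holomorphic on $R_w$.

Identity (7) also holds for $f'$, because $\phi f'\in W_0(R_w)$. Subtracting gives
$$\int_{R_w}h\gamma\wedge\bar\partial\phi=0\quad\text{for all }\phi.$$
Choose for $\gamma$ a nowhere vanishing holomorphic 1-form on the open Riemann surface $Y_w$. Then $1_{R_w}h\gamma$ is holomorphic on $Y_w$ and has compact support, so $h=0$. Thus $1_{R_w}f\in W_0(R_w)$. Multiplying by a cutoff in $b$ gives (s). ∎

## 6. Proof that (s) implies (c)

Let $v$ be as in Corollary 4. It suffices to show that $D$ is thin at every $x_0\in K^f\setminus D$ which is a Lebesgue point of $v$. Note that $v(x_0)=0$.

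Choose a chart $b\Subset X_0$ centered at $x_0$, and a bounded psh function $\theta$ near $\overline b$, with $\theta(x_0)>0$ and $b\cap\{\theta>0\}\subset K$. Let $Q=A|\zeta|^2$, with $A>0$ so large that $\theta<Q$ near $\partial b$. Put
$$f=(\theta-Q)^+,\qquad f_1=1_Df,\qquad f_2=f-f_1.$$
Bounded psh functions belong to $W^{1,2}_{\rm loc}$, so $f\in W(K)$. We may apply (s) after any unitary change of coordinates. Below, "almost every line" means almost every complex line parallel to an arbitrary fixed direction.

**Step 1: $Q+f_1$ and $Q+f_2$ agree a.e. with psh functions.**

On almost every line, $f_1,f_2\in W^{1,2}$ by (s), and $Q+f=\max(\theta,Q)$ is subharmonic. Let $\phi\ge0$ be a test function on the line, and put $\eta_t=\min(f_i/t,1)$. Testing $\Delta(Q+f)\ge0$ against $\phi\eta_t$ gives
$$\int\eta_t\nabla f\cdot\nabla\phi+\int\phi\,\nabla f\cdot\nabla\eta_t\le\int\phi\,\eta_t\Delta Q\le\int\phi\,\Delta Q.$$
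We have $\nabla f=\nabla f_i$ a.e. on $\{f_i>0\}$, and $\nabla f_i=0$ a.e. elsewhere. So the second integral is nonnegative. Letting $t\to0$ yields $\int\nabla f_i\cdot\nabla\phi\le\int\phi\,\Delta Q$.

By Fubini's theorem, the Levi form of $Q+f_i$ is nonnegative in every direction. Hence $Q+f_i$ agrees a.e. with a bounded psh function $\Psi_i$ on $b$.

Relations holding a.e. between psh functions hold everywhere. Therefore
$$\Psi_i\ge Q,\qquad\Psi_1+\Psi_2=Q+\max(\theta,Q),\qquad\Psi_2=Q\text{ on }D\cap b.$$
If $\Psi_2(x_0)>0$, then $\{\Psi_2>Q\}$ is a fine neighborhood of $x_0$ missing $D$, and we are done.

**Step 2: the case $\Psi_2(x_0)=0$ is impossible.**

In this case $\Psi_1(x_0)=\theta(x_0)=:2t>0$. The set
$$F=\{\Psi_1\ge Q+t\}\setminus D$$
is compact in $b$. On almost every line, $\Psi_1-Q$ is a quasicontinuous representative of $f_1\in W_0(D_w)$. It therefore vanishes off $D_w$, except on a polar set [AH, Thms. 6.1.4 and 9.1.3]. So $F$ meets almost every line in a polar set.

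For $m\ge1$ put
$$\Phi_m=\max(\Psi_1+mv,\ Q+t).$$
This bounded function is psh on $D\cap b$, and it equals $Q+t$ on the open set $\{\Psi_1<Q+t\}$. Hence it is psh on $b\setminus F$.

Compact polar sets are removable for bounded subharmonic functions. Applying this on almost every line shows that $\Phi_m$ agrees a.e. with a psh function $\widetilde\Phi_m$ on $b$. Since $x_0$ is a Lebesgue point of $v$, $\Psi_1$ and $\widetilde\Phi_m$, we have $\widetilde\Phi_m(x_0)=2t$.

The functions $\widetilde\Phi_m$ decrease to a psh function $\Phi$ with $\Phi(x_0)=2t$. But $v<0$ on $D$, and $\Psi_1=Q$ a.e. off $D$. So $\Phi=Q+t$ almost everywhere, and hence everywhere. This gives $\Phi(x_0)=t$, a contradiction.

We have shown that (c) implies (d), that (d) implies (a) and (b), and that each of (a) and (b) implies (s), which implies (c). **Theorem B is proved.** ∎

## 7. Proofs of Theorem A and Corollary C

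**Lemma 8.** *If $K$ is $\mathcal O(X)$-convex, then $K^f=\operatorname{int}K$.*

*Proof.* Let $x_0\in K^f$, and choose $b$ and $\theta$ as in Section 6. On each complex line through $x_0$, the set $\{\theta\le0\}$ is thin at $x_0$. A planar set thin at a point misses arbitrarily small circles centered there [AG, Ch. 7]. These circles lie in $K$. By $\mathcal O(X)$-convexity, so do the discs they bound.

By Baire's theorem, there is an open set of directions in which $K$ contains such discs of one fixed radius. Their union $\Gamma$ contains a ball.

Let $g\in\mathcal O(X)$ satisfy $|g|\le1$ on $K$, and let $\sum g_l$ be its homogeneous expansion at $x_0$. Cauchy's inequalities give $|g_l|\le1$ on $\Gamma$. Bernstein's inequality for polynomials bounded on a ball gives $|g_l(\zeta)|\le(C|\zeta|)^l$, with $C$ independent of $g$ and $l$.

Thus $|g|\le2$ on a neighborhood of $x_0$ independent of $g$. Applying this to the powers of $g$ gives $|g|\le1$ there. That neighborhood is therefore contained in $K$. ∎

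**Proof of Theorem A.** The set $K$ is a Stein compactum. Its interior is the interior of an intersection of Stein open sets, hence is Stein. By Lemma 8, $K^f\setminus D$ is an open set disjoint from $D$. So (c) holds, and therefore (d) holds.

For $q\ge1$, the closed approximants constructed in Section 4 are already global. For $q=0$ they are holomorphic near $K$, and the classical Oka–Weil theorem approximates them uniformly on $K$ by global holomorphic forms. This proves the main assertion and (2).

For (1), we may again assume that $D$ is connected. Estimate (5) remains valid with the weight $e^{-\psi}$. So each $h\in\mathcal O(D)\cap L^2(D,e^{-\psi})$ is approximated in that norm by functions $h'\in\mathcal O(V)\cap L^2(V,e^{-\psi})$, with $V\supset K$ open.

The multiplier ideal sheaf of $e^{-\psi}$ is coherent by Nadel's theorem. By Cartan's theorems, $h'$ is a finite sum $\sum a_ig_i$ near $K$, where $a_i\in\mathcal O(K)$ and the $g_i$ are global sections of this sheaf. Approximate the $a_i$ uniformly on $K$ by elements of $\mathcal O(X)$. Since $\int_K|g_i|^2e^{-\psi}<\infty$, this proves (1). ∎

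**Proof of Corollary C.** Part (1) is the equivalence of (a) and (b) for $K=\overline D$, since $\partial D$ has measure zero.

For (2), suppose first that $\mathcal O(X)$ is dense in $A^2(D)$. Then $W(\overline D)=W_0(D)$ by (1). Let $\mu$ be an L² $(n,n)$-form supported in $\overline D$ whose class in $H_c^{n,n}(X)$ vanishes. It annihilates $\mathcal O(X)$, and hence $A^2(D)$.

By Hörmander's estimate on $D$, the functional $\bar\partial g\mapsto\int_Dg\mu$, defined for $g,\bar\partial g\in L^2(D)$, is well defined and L²-bounded. Represent it by an L² $(n,n-1)$-form $\beta$ on $D$. Testing with $g\in C^\infty(X)$ shows that $\bar\partial(1_D\beta)=\pm\mu$. This proves injectivity.

Conversely, assume both conditions, and let $\mu\in L^2_{n,n}(D)$ annihilate $\mathcal O(X)$. By Serre duality, its class in $H_c^{n,n}(X)$ vanishes. By injectivity, $\mu=\bar\partial\beta$ with $\beta$ supported in $\overline D$. So $\mu$ annihilates $\mathcal O(\overline D)$, which is dense in $A^2(D)$ by (1). The Hahn–Banach theorem completes the proof. ∎
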